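\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\prt}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Circulation and Distant Changes in Euler Flow]{Circulation and the Effect of Distant Changes in Incompressible Euler Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An alteration of the initial velocity of an ideal incompressible fluid is felt everywhere at once. Cozzi and Kelliher showed that its effect weakens with distance whenever the velocity and vorticity are bounded, even if neither decays. We give a short proof of their weighted estimate, in every dimension, in which Kelvin's circulation theorem takes the place of paradifferential calculus. The proof also covers the endpoint weight, and its constant depends only on the dimension.
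\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Theorem}

The velocity $u$ and pressure $P$ of an ideal incompressible fluid filling $\R^d$, $d \ge 2$, obey the Euler equations,
\begin{equation*}
	(E_d) \quad
	\begin{cases}
		\prt_t u + \dv (u \otimes u) + \grad P = 0, \\
		\dv u = 0, \\
		u|_{t = 0} = u^0.
	\end{cases}
\end{equation*}
The theory of solutions with bounded vorticity begins with Yudovich \cite{Yud}. In the plane, Serfati \cite{Serfati} dispensed with decay at infinity, asking only that the velocity be bounded as well (see also \cite{AKLN}). Vishik \cite{Vishik} proved uniqueness in any dimension by means of paradifferential calculus, and Taniuchi, Tashiro, and Yoneda \cite{TTY} adapted his method to solutions without decay. Other approaches to uniqueness in the plane use local energy estimates \cite{CZ, CobbKoch} or flow maps \cite{CS}.

Our subject is the extent to which the velocity near a point depends on the initial velocity far from that point. Cozzi and Kelliher \cite{CK1} answered this question with a weighted $L^\infty$ estimate, which they proved by inserting a weight into each of the paraproduct, commutator, and pressure estimates of \cite{Vishik, TTY}. They later gave a second, two-dimensional, argument \cite{CK2} that combines flow maps with Littlewood-Paley estimates in negative H\"older spaces. That argument loses a power of the initial difference even for short times, as does interpolation from an energy estimate. The purpose of this paper is to recover the full estimate of \cite{CK1} by elementary means.

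A formal calculation shows the idea. Define the vorticity of a vector field $u$ to be the matrix $\omega(u)$ with entries $\prt_k u^i - \prt_i u^k$ in row $i$ and column $k$, so that $u \cdot \grad u = \omega(u) u + \grad |u|^2/2$. If $u_1$, $u_2$ are smooth solutions with vorticities $\omega_1$, $\omega_2$, then $w = u_1 - u_2$ satisfies
\begin{equation}\label{Lamb}
	\prt_t w + \omega(w) u_1 + \grad q = - \omega_2 w
\end{equation}
for some scalar $q$. Around a closed curve $\gamma(t)$ carried by $u_1$, the computation behind Kelvin's theorem then gives
\begin{equation}\label{Kelvin}
	\frac{d}{dt} \oint_{\gamma(t)} w \cdot dx = - \oint_{\gamma(t)} (\omega_2 w) \cdot dx.
\end{equation}
The pressure is gone, and the coefficient on the right is bounded.

To see what has been gained, ignore all length scales below $\delta$. Bounding the velocity gradient by the vorticity costs a factor of $\log(1/\delta)$. In a direct $L^\infty$ estimate of $w$ the pressure costs a second such factor, and the resulting growth rate, $\log^2(1/\delta)$, is too large even to give uniqueness. In \eqref{Kelvin} there are again two logarithms: one is the rate at which $\gamma$ is stretched, and the other is the cost of recovering $w$ from its circulations. But they occur in different terms, so they add rather than multiply.

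Following \cite{CK1}, for $z \in \R^d$ and $\alpha \ge 0$ we set
\begin{equation*}
	g_z(x) = (1 + |x - z|)^{-\alpha},
\end{equation*}
and we let $\mu(x) = x(1 - \log x)$, $\mu(0) = 0$, an increasing map of $[0, 1]$ onto itself. The Riesz transforms are denoted by $R_k$, and repeated indices are summed.

\begin{thm}\label{main}
Let $p \in [1, \infty]$ and $0 \le \alpha \le 1 + d/p$. For $j = 1, 2$, let $(u_j, P_j)$ solve $(E_d)$ in the sense of distributions on $(0, T) \times \R^d$, with
\begin{equation*}
	u_j \in L^\infty(0, T; L^p \cap L^\infty), \quad
	\omega_j \in L^\infty(0, T; L^\infty), \quad
	P_j = R_k R_l (u_j^k u_j^l) \text{ in } BMO.
\end{equation*}
Given $t \in [0, T]$ and $z \in \R^d$, put $\eps_0 = \norm{g_z(u_1^0 - u_2^0)}_{L^\infty}$ and
\begin{equation*}
	M = \sup_{0 \le s \le t} \Big( 1 + \sum_{j = 1}^2
		\big( \norm{\omega_j(s)}_{L^\infty} + \norm{u_j(s)}_{L^\infty \cap L^p} \big) \Big).
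\end{equation*}
Then, for a constant $C$ depending only on $d$,
\begin{equation}\label{short}
	\norm{g_z(u_1 - u_2)(t)}_{L^\infty}
		\le C M \mu \Big( (\eps_0/M)^{e^{-CMt}} \Big)
\end{equation}
and
\begin{equation}\label{CKbound}
	\norm{g_z(u_1 - u_2)(t)}_{L^\infty}
		\le M \mu \left( \min \left\{ C \frac{\eps_0}{M}
			+ C M t \, \mu \Big( (\eps_0/M)^{e^{-CMt}} \Big), 1 \right\} \right).
\end{equation}
\end{thm}

\begin{remark}
For $\alpha < 1 + d/p$, and with $C$ allowed to depend on $\alpha$, the bound \eqref{CKbound} is Theorem 1 of \cite{CK1}. We will deduce it from \eqref{short}. Values at individual times make sense because $u_j \in C([0, T]; L^\infty)$, as we check in Section \ref{S:Prelim}.
\end{remark}

As an example, suppose that the two initial velocities agree on the ball of radius $R$ about $z$. Taking $\alpha = 1 + d/p$, we have $\eps_0 \le M (1 + R)^{-\alpha}$, and \eqref{short} yields
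\begin{equation*}
	|u_1(t, z) - u_2(t, z)| \le C M \mu \Big( (1 + R)^{-(1 + d/p) e^{-CMt}} \Big).
\end{equation*}
Serfati's solutions correspond to $d = 2$ and $p = \infty$.

In the proof we replace the curve in \eqref{Kelvin} by a smooth divergence-free test field, which we transport backward in time by a mollification of $u_1$. This controls $w$ at length scales between $\delta$ and $1$. Smaller scales are controlled by the vorticity, and larger ones directly by the equations. Since $w$ itself is not mollified in \eqref{Lamb}, no commutators arise.

The ingredients have a history. Testing against the solution of an adjoint equation is Holmgren's method, and the identity we obtain from it is a weak form, with forcing, of the Kelvin and Weber formulas (see \cite{Constantin}). Eyink \cite{Eyink} studied the circulation of rough Euler flows around curves carried by a mollified velocity. In two dimensions, our test fields measure $\omega_1 - \omega_2$ in a norm of negative order, as is done in other ways in \cite{Loeper, CK2}. Using the vorticity at short range and the momentum equation at long range is Serfati's idea \cite{Serfati}. From \cite{CK1} we take the inequalities \eqref{weight}, the use of H\"older's inequality on the large-scale pressure, and a cutoff scale that varies with time. The three lemmas of Section \ref{S:Prelim} are standard, and we include their proofs. What we contribute is the use of \eqref{Kelvin} to keep the two logarithms apart.

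\section{Definitions and Preliminary Lemmas}\label{S:Prelim}

From now on, $C$ stands for constants that depend only on $d$. We write $g = g_z$ and $h = 1/g$, and we note that $\alpha \le d + 1$. We have
\begin{equation}\label{weight}
	g \le 1, \qquad
	g(x) h(x - y) \le (1 + |y|)^\alpha, \qquad
	|\grad h| \le \alpha h,
\end{equation}
the middle bound coming from the triangle inequality.

Let $G_r(x) = (4 \pi r^2)^{-d/2} e^{-|x|^2/(4r^2)}$ be the heat kernel at length scale $r$, and set $S_r f = G_r * f$. Then $\prt_r G_r = 2r \Delta G_r$, and for $0 \le k \le 3$, scaling gives
\begin{align}
	|\grad^k G_r(y)| &\le C (r + |y|)^{-d - k} && (r > 0), \label{Gpoint} \\
	\int_{\R^d} |\grad^k G_r(y)| (1 + |y|)^\alpha \, dy &\le C r^{-k} && (0 < r \le 1). \label{Gint}
\end{align}

The first lemma records what a bound on the vorticity provides.

\begin{lem}\label{L:vort}
Let $u$ be divergence-free, with $\norm{u}_{L^\infty} \le 1$ and $\norm{\omega(u)}_{L^\infty} \le 1$. For $0 < \delta \le e^{-1}$,
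\begin{equation*}
	\norm{u - S_\delta u}_{L^\infty} \le C \delta, \qquad
	\norm{\grad S_\delta u}_{L^\infty} \le C \log (1/\delta).
\end{equation*}
Also, $\dv (u \otimes u) = \omega(u) u + \grad |u|^2/2$ as distributions.
\end{lem}
\begin{proof}
Because $\Delta u = \dv \omega(u)$, we have $\prt_r S_r u = 2r \dv S_r \omega(u)$. By \eqref{Gint}, for $r \le 1$ this field is bounded by $C$ and its gradient by $C/r$. Integrate the first bound over $(0, \delta)$ and the second over $(\delta, 1)$, and use $\norm{\grad S_1 u}_{L^\infty} \le C$. The final identity holds for the smooth field $S_r u$. It passes to the limit $r \to 0$ because $S_r u \to u$ uniformly and $S_r \omega(u) \to \omega(u)$ weak-$*$ in $L^\infty$.
\end{proof}

For $f \in L^\infty$, the function $R_k R_l f \in BMO$ is defined modulo constants by $\langle R_k R_l f, \phi \rangle = \langle f, R_k R_l \phi \rangle$. Here $\phi$ ranges over the Hardy space $H^1$, which contains the Schwartz functions of mean zero (see \cite[Chapters III and IV]{Stein}).

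\begin{lem}\label{L:pressure}
Let $F$ be a bounded matrix field and $P = R_k R_l F^{kl}$. For all $r > 0$,
\begin{equation*}
	|S_r (\dv F + \grad P)(x)| \le C \int_{\R^d} \frac{|F(x - y)|}{(r + |y|)^{d + 1}} \, dy.
\end{equation*}
\end{lem}
\begin{proof}
For $\dv F$ this follows from \eqref{Gpoint}. Since $\grad G_r$ has mean zero, $S_r \grad P = (R_k R_l \grad G_r) * F^{kl}$. The Fourier transform of $G_\rho$ is $e^{-\rho^2 |\xi|^2}$, and $\int_r^\infty 2 \rho e^{-\rho^2 |\xi|^2} d\rho = |\xi|^{-2} e^{-r^2 |\xi|^2}$. Hence
\begin{equation*}
	R_k R_l \grad G_r = \int_r^\infty 2 \rho \, \prt_k \prt_l \grad G_\rho \, d\rho,
\end{equation*}
which by \eqref{Gpoint} is bounded at $y$ by $C \int_r^\infty (\rho + |y|)^{-d - 2} \, d\rho \le C (r + |y|)^{-d - 1}$.
\end{proof}

The solutions in Theorem \ref{main} satisfy $\prt_t u_j = - \dv(u_j \otimes u_j) - \grad P_j$ with $u_j \otimes u_j$ bounded and $P_j$ bounded in $BMO$, so the equations may be tested against Schwartz fields. By Lemma \ref{L:pressure}, $S_r u_j$ is Lipschitz in time with values in $L^\infty$. By Lemma \ref{L:vort}, applied to a multiple of $u_j$, it converges uniformly to $u_j$ as $r \to 0$. Thus $u_j \in C([0, T]; L^\infty)$ after modification on a null set of times, and we always use this representative.

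The last lemma supplies the test fields. We write $\Sch$ for the Schwartz class.

\begin{lem}\label{L:test}
Let $v$ be divergence-free, with $\grad^k v \in C([0, \tau]; L^\infty)$ for every $k \ge 0$. Each divergence-free $\psi_\tau \in \Sch$ is the value at time $\tau$ of a divergence-free solution $\psi \in C^1([0, \tau]; \Sch)$ of
\begin{equation}\label{adjoint}
	\prt_s \psi + v \cdot \grad \psi = \psi \cdot \grad v.
\end{equation}
For $0 \le s \le \tau$, this solution satisfies
\begin{equation*}
	\norm{h \psi(s)}_{L^1}
		\le \norm{h \psi_\tau}_{L^1}
		\exp \int_s^\tau \big( \alpha \norm{v}_{L^\infty} + \norm{\grad v}_{L^\infty} \big) \, ds'.
\end{equation*}
\end{lem}
\begin{proof}
Let $X$ be the flow of $v$ with $X(\tau, a) = a$, and define $\psi(s, X(s, a)) = \grad_a X(s, a) \psi_\tau(a)$. This solves \eqref{adjoint}. The map $X(s, \cdot)$ and its inverse differ from the identity by functions that are bounded together with all their derivatives, so $\psi$ is bounded in $\Sch$, and \eqref{adjoint} then gives the regularity in time. Taking the divergence of \eqref{adjoint} gives $(\prt_s + v \cdot \grad) \dv \psi = 0$, so $\dv \psi = 0$. By \eqref{weight} and \eqref{adjoint}, the derivative of $h \psi$ along a trajectory is at most $(\alpha |v| + |\grad v|) |h \psi|$ in magnitude. Apply Gronwall's lemma and integrate in $a$, using that $X(s, \cdot)$ preserves measure.
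\end{proof}

\section{Proof of Theorem \ref{main}}

Replace $u_j(s, x)$ by $M^{-1} u_j(s/M, x)$, and accordingly $P_j(s, x)$ by $M^{-2} P_j(s/M, x)$, $t$ by $Mt$, and $\eps_0$ by $\eps_0/M$. It then suffices to prove \eqref{short} and \eqref{CKbound} with $1$ in place of $M$, assuming that on $[0, t]$ the function $U = |u_1| + |u_2|$ and the vorticities satisfy
\begin{equation*}
	\norm{U}_{L^\infty} \le 1, \qquad \norm{U}_{L^p} \le 1, \qquad
	\norm{\omega_1}_{L^\infty} + \norm{\omega_2}_{L^\infty} \le 1.
\end{equation*}
Set $w = u_1 - u_2$ and $W(s) = \norm{g w(s)}_{L^\infty}$, so that $W \le 1$.

Let $\eps = \eps_0$ if $\eps_0 > 0$. (If $\eps_0 = 0$, take any $\eps \in (0, 1]$ and let $\eps \to 0$ at the end.) Let $A \ge 1$ be a constant to be chosen, on which the constants $C$, $C_1$, $C_2$ below will not depend. Define
\begin{equation*}
	\delta(s) = \eps^{e^{-As}}, \qquad \ell(s) = \log (1/\delta(s)),
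\end{equation*}
so that $\delta(0) = \eps$, $\delta' = A \ell \delta$, and $\ell' = -A \ell$. Our goal is to show that
\begin{equation}\label{goal}
	W(t) \le B \mu(\delta(t))
\end{equation}
for some $B = B(d) \ge e^2$. This is immediate if $\ell(t) < 2$, so we assume that $\ell \ge 2$ on $[0, t]$. Put
\begin{equation*}
	\Lambda = \sup_{0 \le s \le t} \frac{W(s)}{\ell(s) \delta(s)},
\end{equation*}
which is finite because $\delta \ge \eps$. We fix $\tau \in [0, t]$, and at time $\tau$ we split $w$ into middle, high, and low frequencies:
\begin{equation}\label{split}
	w = (S_\delta w - S_1 w) + (w - S_\delta w) + S_1 w.
\end{equation}

\medskip
\noindent\emph{Middle frequencies.} Let $v(s) = S_{\delta(s)} u_1(s)$. The last assertion of Lemma \ref{L:vort} justifies \eqref{Lamb}, with $q = P_1 - P_2 + (|u_1|^2 - |u_2|^2)/2$. We rewrite that equation as
\begin{equation*}
	\prt_s w + \omega(w) v + \grad q = f, \qquad
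	f = - \omega_2 w - \omega(w)(u_1 - v).
\end{equation*}
By Lemma \ref{L:vort},
\begin{equation}\label{fv}
	\norm{g f}_{L^\infty} \le W + C \delta \le C (1 + \Lambda) \ell \delta, \qquad
	\alpha \norm{v}_{L^\infty} + \norm{\grad v}_{L^\infty} \le C_1 \ell.
\end{equation}

Given a divergence-free $\psi_\tau \in \Sch$, let $\psi$ be as in Lemma \ref{L:test}. We require that $A \ge 2 C_1$. Then $C_1 \ell \le \delta'/(2 \delta)$, so
\begin{equation}\label{stretch}
	\norm{h \psi(s)}_{L^1} \le \big( \delta(\tau)/\delta(s) \big)^{1/2} \norm{h \psi_\tau}_{L^1}.
\end{equation}
Since $v$ and $\psi$ are divergence-free, an integration by parts and \eqref{adjoint} give
\begin{equation*}
	\int (\omega(w) v) \cdot \psi
		= \int (\prt_k w^i - \prt_i w^k) v^k \psi^i
		= \int w \cdot (\psi \cdot \grad v - v \cdot \grad \psi)
		= \int w \cdot \prt_s \psi.
\end{equation*}
Moreover, $\psi$ annihilates $\grad q$. We thus obtain the rigorous counterpart of \eqref{Kelvin}:
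\begin{equation*}
	\frac{d}{ds} \int w \cdot \psi = \int f \cdot \psi.
\end{equation*}
Integrating over $[0, \tau]$ and using \eqref{fv} and \eqref{stretch}, we find that
\begin{equation}\label{circ}
\begin{split}
	\Big| \int w(\tau) \cdot \psi_\tau \Big|
		&\le \delta(\tau)^{1/2} \Big( \eps^{1/2}
			+ C (1 + \Lambda) \int_0^\tau \ell \delta^{1/2} \, ds \Big) \norm{h \psi_\tau}_{L^1} \\
		&\le C (1 + \Lambda/A) \, \delta(\tau) \norm{h \psi_\tau}_{L^1},
\end{split}
\end{equation}
because $\eps \le \delta(\tau)$ and $\ell \delta^{1/2} = (2/A) (\delta^{1/2})'$.

Now, for a point $x$ and a unit vector $\theta$, choose
\begin{equation*}
	\psi_\tau = \int_{\delta(\tau)}^1 2r \, (\grad \dv - \Delta) \big( G_r(x - \cdot) \, \theta \big) \, dr.
\end{equation*}
This is a divergence-free Schwartz field. As $\dv w = 0$ and $2r \Delta G_r = \prt_r G_r$,
\begin{equation*}
	\int w(\tau) \cdot \psi_\tau = \theta \cdot (S_{\delta(\tau)} w - S_1 w)(\tau, x),
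\end{equation*}
while \eqref{weight} and \eqref{Gint} give $g(x) \norm{h \psi_\tau}_{L^1} \le C \int_{\delta(\tau)}^1 dr/r = C \ell(\tau)$. Therefore, by \eqref{circ}, at time $\tau$ we have
\begin{equation}\label{mid}
	\norm{g (S_\delta w - S_1 w)}_{L^\infty} \le C (1 + \Lambda/A) \, \ell \delta.
\end{equation}

\medskip
\noindent\emph{High frequencies.} Lemma \ref{L:vort} applies to $w$ and gives
\begin{equation}\label{high}
	\norm{g (w - S_\delta w)}_{L^\infty} \le C \delta.
\end{equation}

\medskip
\noindent\emph{Low frequencies.} We apply Lemma \ref{L:pressure} with $r = 1$ to
\begin{equation*}
	F = u_1 \otimes u_1 - u_2 \otimes u_2 = w \otimes u_1 + u_2 \otimes w.
\end{equation*}
We use $|F| \le U |w| \le U h W$ where $|y| \le 1/\delta$, and $|F| \le 1$ elsewhere. By \eqref{weight}, at almost every time,
\begin{equation*}
	g(x) |\prt_s S_1 w(x)|
		\le C W \int_{|y| \le 1/\delta} \frac{U(x - y)}{(1 + |y|)^{d + 1 - \alpha}} \, dy
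			+ C \int_{|y| > 1/\delta} \frac{dy}{|y|^{d + 1}}.
\end{equation*}
The hypothesis on $\alpha$ says that $d + 1 - \alpha \ge d/p'$, where $1/p + 1/p' = 1$. So by H\"older's inequality the first integral is at most $(C \ell)^{1/p'} \norm{U}_{L^p} \le C \ell$. The second equals $C \delta$. Since $\ell \ge 2$, we have $(\ell \delta)' = A \ell (\ell - 1) \delta \ge A \ell^2 \delta/2$, and hence
\begin{equation*}
	\norm{g \, \prt_s S_1 w}_{L^\infty}
		\le C (\ell W + \delta)
		\le C (1 + \Lambda) \ell^2 \delta
		\le \frac{C (1 + \Lambda)}{A} (\ell \delta)'.
\end{equation*}
Also, $\norm{g S_1 w(0)}_{L^\infty} \le C \eps$ by \eqref{weight} and \eqref{Gint}. Integrating over $[0, \tau]$ shows that at time $\tau$,
\begin{equation}\label{low}
	\norm{g S_1 w}_{L^\infty} \le C (1 + \Lambda/A) \, \ell \delta.
\end{equation}

\medskip
We insert \eqref{mid}, \eqref{high}, and \eqref{low} into \eqref{split}, divide by $\ell(\tau) \delta(\tau)$, and take the supremum over $\tau$. The result is
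\begin{equation*}
	\Lambda \le C_2 (1 + \Lambda/A).
\end{equation*}
With the choice $A = 2 \max\{C_1, C_2, 1\}$, it follows that $\Lambda \le 2 C_2$. As $\ell \delta \le \mu(\delta)$, this proves \eqref{goal}, and with it \eqref{short}.

It remains to deduce \eqref{CKbound}. Choose $K = K(d) \ge 1$ with $B (1 + \log K) \le K$. If $0 < K x \le 1$, then $1 - \log x \le (1 + \log K)(1 - \log Kx)$, and so $B \mu(x) \le \mu(K x)$. Together with \eqref{goal} and $W \le 1 = \mu(1)$, this gives
\begin{equation*}
	W(t) \le \mu \big( \min \{ K \delta(t), 1 \} \big).
\end{equation*}
Finally, since $\mu$ and $\delta$ are nondecreasing,
\begin{equation*}
	\delta(t) = \eps + A \int_0^t \ell \delta \, ds \le \eps + A t \, \mu \big( \eps^{e^{-At}} \big).
\end{equation*}
The quantity $\eps^{e^{-At}}$ does not decrease when $A$ is increased, so \eqref{short} and \eqref{CKbound} both hold with $C = K A$. \qed

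\end{document}
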